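\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newcommand{\calM}{{\mathcal M}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\dM}{\partial{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Operator permeabilities and steady currents for single-particle diffusion through a semipermeable interface of arbitrary shape}
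\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The passage of a diffusing particle through a membrane can be described by snapping out Brownian motion (BM), in which the particle may change sides whenever its boundary local time exceeds a random threshold. An exponential threshold gives the classical constant permeability. For radially symmetric diffusion through a sphere, other thresholds are known to give a time-dependent permeability, which is asymmetric and heavy-tailed in the examples that have been worked out. In this paper we treat every smooth closed interface in $\R^d$, $d\geq2$, with arbitrary threshold distributions on its two sides. We show that the permeabilities are explicit functions of the interior and exterior Dirichlet-to-Neumann operators. We then prove that the boundary condition is memoryless, local or symmetric only for exponential thresholds, and that the exterior memory kernel is heavy-tailed for every nonexponential threshold. We calculate the coefficient of its $t^{-d/2}$ tail for $d\geq 3$ and, for thresholds of finite variance, of its $1/(t\log^2t)$ tail for $d=2$. Finally, we describe an effect that cannot occur for a sphere. In a uniform bath in $d\geq3$, a homogeneous membrane drives a steady current that enters through one part of its surface and leaves through another. For a nonexponential exterior threshold with a monotone hazard rate, this current vanishes if and only if the membrane is a sphere. For any other nonexponential threshold, a nonspherical membrane carries a current at all sizes outside a discrete set.
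\end{abstract}

\maketitle

\section{Introduction}

Many transport processes in cells and in artificial media are limited by exchange across a thin membrane. Let $\calM\subset\R^d$ be a bounded domain with outward unit normal $\n$, and write $\y^+$ and $\y^-$ for a point of the interface $\dM$ approached from outside and from inside. The usual macroscopic model couples the diffusion equations on the two sides by
\begin{equation}
\label{classical}
D\partial_{\n}\rho(\y^{\pm},t)=\kappa_0[\rho(\y^+,t)-\rho(\y^-,t)],
\end{equation}
where $\rho$ is the concentration, $D$ the diffusivity and $\kappa_0$ the permeability \cite{Kedem58}. This condition has no memory, it is local along the interface, and it treats the two sides symmetrically. It also admits a uniform concentration as a steady state with no current.

The single-particle counterpart of Eq.~(\ref{classical}) is Lejay's snapping out Brownian motion (BM) \cite{Lejay16}. The particle performs rounds of reflected BM. A round ends when its boundary local time passes an exponential threshold, and the side of the next round is then chosen at random. The encounter-based approach to surface reactions \cite{Grebenkov20,Bressloff22} allows the threshold to have any distribution, which models a reactivity that changes with repeated contact. Bressloff combined the two ideas by means of renewal equations, first on the line \cite{Bressloff22p} and then in $\R^d$ \cite{Bressloff23}. In the latter paper, exponential thresholds were shown to give Eq.~(\ref{classical}) on a general closed interface. Nonexponential thresholds were analyzed for a sphere with a radial initial density, where $\kappa_0$ is replaced by two scalar memory kernels. For a gamma distribution in $d\leq3$, the kernels were found to be unequal, with a heavy tail on the exterior side.

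Later work includes layered media \cite{Bressloff23l}, numerical schemes in the plane \cite{Schumm23}, targets with semipermeable boundaries \cite{Bressloff23t} and gated interfaces \cite{Bressloff26}. The closest results for general shapes are due to Grebenkov. He expanded a single round in eigenfunctions of a Dirichlet-to-Neumann (D-to-N) operator, and noted that the Robin condition fails for nonexponential thresholds \cite{Grebenkov20}. He subsequently expressed the distribution of the number of membrane crossings as a matrix series \cite{Grebenkov24}. As explained there, this series is hard to analyze because the interior and exterior eigenfunctions differ, and closed forms were given for cases such as the sphere where they coincide. To our knowledge, neither the boundary condition for a general interface nor its consequences have been determined.

In this paper we remove the restrictions on the shape, the initial density and the threshold distributions. We first show that the Laplace transformed flux through any smooth closed interface is
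\begin{equation}
\label{intro}
D\partial_{\n}\trho(\y^{\pm},s)=\alpha_+K_+(s)\trho(\y^+,s)-\alpha_-K_-(s)\trho(\y^-,s),
\qquad K_\pm(s)=Dk_\pm(\Lambda_\pm(s)).
\end{equation}
Here $\alpha_\pm$ are crossing probabilities, $\Lambda_\pm(s)$ are the D-to-N operators of the two sides, and $k_\pm$ are scalar functions determined by the thresholds. Each permeability involves only one side, so the two eigenbases never have to be matched. This allows us to turn the observations of Ref.~\cite{Bressloff23} into necessary and sufficient conditions. Absence of memory, locality and symmetry each force exponential thresholds, and the exterior kernel is heavy-tailed whenever its threshold is not exponential. We also show that in $d\geq3$ a uniform bath relaxes to a state with a circulating current, whose absence is tied to spherical symmetry.

The remaining sections are arranged as follows. In Sec.~II we solve the renewal equation and derive Eq.~(\ref{intro}). In Sec.~III we continue the permeabilities to complex $s$, prove the characterizations just described, and calculate the tail of the exterior kernel. In Sec.~IV we establish convergence to the steady state and determine when it carries a current.

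\section{Encounter-based snapping out BM in $\R^d$}

Let $d\geq2$ and let $\dM$ be connected and of class $C^\infty$. Set $\Omega_-=\calM$ and $\Omega_+=\R^d\setminus\overline{\calM}$. A round on the side $\pm$ is a reflected BM in $\Omega_\pm$,
\begin{equation}
\label{SDE}
d\X_t=\sqrt{2D}\,d{\bf W}_t\pm\n(\X_t)\,d\ell_t,\qquad \ell_0=0,
\end{equation}
which is killed when the local time $\ell_t$ exceeds an independent threshold $\widehat\ell_\pm\in(0,\infty)$. The next round begins at the same point with a new threshold. It lies on the opposite side with probability $\alpha_\pm\in(0,1]$, and otherwise on the same side. The model of Ref.~\cite{Bressloff23} has $\alpha_\pm=1/2$, and that of Ref.~\cite{Grebenkov24} has $\alpha_\pm=1$.

We denote by $\rho(\x,t)$ the mean density of independent particles with a bounded initial density $g\geq0$, which need not be normalized. The spaces $L^2$ and $H^p$ are those of $\dM$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ on $L^2$. We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega_\pm)$, and $(f\otimes f)u=f\langle f,u\rangle$. The label $\pm$ is dropped in statements that apply to either side.

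\subsection{Threshold distributions}

Let $\Psi(\ell)={\mathbb P}[\widehat\ell>\ell]$ and $\bar\ell=\E[\widehat\ell\,]\leq\infty$. For $\re z>0$ define
\begin{equation}
\label{k}
\tpsi(z)=\E[\e^{-z\widehat\ell}],\qquad
\tPsi(z)=\int_0^\infty\e^{-z\ell}\Psi(\ell)d\ell=\frac{1-\tpsi(z)}{z},\qquad
k(z)=\frac{\tpsi(z)}{\tPsi(z)}=\frac{1}{\tPsi(z)}-z .
\end{equation}
The function $k$ is the familiar memory function of a renewal process, with local time in place of time. Since $|\tpsi(z)|\leq\tpsi(\re z)<1$, it is analytic, and it is $O(|z|)$ in each half-plane $\re z\geq a>0$. On the positive axis, $k>0$, $k(0^+)=1/\bar\ell$, and $k(z)=o(z)$ as $z\to\infty$. The identity $\tpsi=k/(z+k)$ shows that $k$ is constant if and only if the threshold is exponential.

Suppose that $\Psi$ is absolutely continuous, with hazard rate $\nu(\ell)=-\Psi'(\ell)/\Psi(\ell)$. Then $k(z)$ is the mean of $\nu$ with respect to the probability density $\e^{-z\ell}\Psi(\ell)/\tPsi(z)$. Differentiating gives
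\begin{equation}
\label{hazard}
k'(z)=-\operatorname{Cov}_z(\ell,\nu(\ell)).
\end{equation}
Hence $k'$ has no positive zeros if $\nu$ is monotone and not constant. This covers the nonexponential gamma and Weibull distributions and the Lomax distribution. The same conclusion holds for a deterministic threshold, for which $k(z)=z/(\e^{z\bar\ell}-1)$.

\subsection{Dirichlet-to-Neumann operators}

For $s\notin(-\infty,0]$, let $G_\pm(s)$ be the inverse of $s-D\nabla^2$ in $\Omega_\pm$ with Dirichlet conditions. Let $u=E_\pm(s)f$ be the decaying solution of $D\nabla^2u=su$ in $\Omega_\pm$ with boundary value $f$. The D-to-N operators are $\Lambda_\pm(s)f=\mp\partial_{\n}u$. Green's formula gives, for any fixed $s_1>0$,
\begin{subequations}
\label{green}
\begin{align}
\langle f,\Lambda(s)f\rangle&=\|\nabla u\|_\Omega^2+\frac{s}{D}\|u\|_\Omega^2,\\
\Lambda(s)-\Lambda(s_1)&=\frac{s-s_1}{D}E(s_1)^*[1+(s_1-s)G(s)]E(s_1).
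\end{align}
\end{subequations}
Since $E(s_1)$ is bounded from $L^2$ to $L^2(\Omega)$, the difference (\ref{green}b) is a bounded analytic operator on $L^2$. Its norm is $O(|s|)$ as $|s|\to\infty$ in $|\arg s|\leq3\pi/4$. The interior operator $\Lambda_-(s)$ is also analytic near $s=0$.

For $s>0$, $\Lambda(s)$ is a self-adjoint elliptic pseudodifferential operator of order one with domain $H^1$ \cite{Taylor}. It has real orthonormal eigenfunctions $v_n$ and eigenvalues $0<\mu_0<\mu_1\leq\ldots$, with $v_0>0$ by the maximum principle. By Eq.~(\ref{green}a), $\mu_0(s)$ is strictly increasing.

The number of eigenvalues below $\mu$ is $c\mu^{d-1}+O(\mu^{d-2})$ with $c>0$ \cite{Hormander68}. Consecutive eigenvalues therefore have bounded gaps, and this remains true after a bounded self-adjoint perturbation. In particular, $\sum1/\mu_n$ diverges even when only distinct eigenvalues are counted. On the other hand, the real zeros of a nonzero bounded analytic function in $\re z>1$ have summable reciprocals, by the Blaschke condition \cite{Rudin}. Applying this to $(k-c)/z$ and $k'/z$, as in the proof of M\"untz's theorem, we obtain
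\begin{equation}
\label{muntz}
k(\mu_n)=c\ \mbox{ for all large } n,\quad\mbox{or}\quad k'(\mu_n)=0\ \mbox{ for all large } n
\qquad\Longrightarrow\qquad k \mbox{ is constant}.
\end{equation}

\subsection{Partially reflected BM}

The law of a single round is known \cite{Sato65,Grebenkov20}, and we recall its derivation in operator form. Fix $s>0$ and let $T_\ell=\inf\{t:\ell_t>\ell\}$. By It\^o's formula, $\e^{-st+\mu_n\ell_t}(Ev_n)(\X_t)$ is a local martingale, and it is bounded up to the time $T_\ell$. Optional stopping and expansion in the $v_n$ give, for smooth $f$,
\begin{equation}
\label{trace}
\E_\x[\e^{-sT_\ell}f(\X_{T_\ell})]=(E\e^{-\ell\Lambda}f)(\x).
\end{equation}
Now let $\varphi\in C_c^\infty(\Omega)$. The function $G\varphi+D^{-1}E\Lambda^{-1}E^*\varphi$ has zero normal derivative, so it equals $\E_\x\int_0^\infty\e^{-st}\varphi(\X_t)dt$ for reflected BM without killing. We subtract the part of this integral after $T_\ell$, using the strong Markov property and Eq.~(\ref{trace}), and then average over the threshold. With $\calT=T_{\widehat\ell}$, the results are
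\begin{equation}
\label{round}
\E_\x\int_0^{\calT}\e^{-st}\varphi(\X_t)dt=\big(G\varphi+D^{-1}E\tPsi(\Lambda)E^*\varphi\big)(\x),\qquad
\E_\x[\e^{-s\calT}f(\X_\calT)]=\big(E\tpsi(\Lambda)f\big)(\x).
\end{equation}

Let $j_\pm=E_\pm^*g=\pm D\partial_{\n}G_\pm g$, which is the transformed flux of first arrivals at the interface. Integrating Eq.~(\ref{round}) against $g$ shows that the first round contributes $Gg+D^{-1}E\tPsi(\Lambda)j$ to the transformed density. It is killed with the surface density $\tpsi(\Lambda)j$. For a round that starts on the interface with surface density $b$, the term $Gg$ is absent and $j$ is replaced by $b$.

\subsection{Renewal equation}

Let $h_\pm$ and $b_\pm$ be the transformed rates, per unit area, at which rounds on the side $\pm$ are killed and restarted. Summing over rounds gives
\begin{subequations}
\label{renewal}
\begin{align}
h_\pm&=\tpsi_\pm(\Lambda_\pm)(j_\pm+b_\pm),\qquad b_\pm=(1-\alpha_\pm)h_\pm+\alpha_\mp h_\mp,\\
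\trho&=G_\pm g+E_\pm u_\pm\ \mbox{ in }\Omega_\pm,\qquad Du_\pm=\tPsi_\pm(\Lambda_\pm)(j_\pm+b_\pm).
\end{align}
\end{subequations}
The $n$th round contributes the $n$th term of the Neumann series for Eq.~(\ref{renewal}a). To see that the series converges, set $q=\|\tpsi_+(\Lambda_+)\|<1$ and choose $1<\vartheta<1/q$. In the norm $\vartheta\|h_+\|+\|h_-\|$, the map $(h_\pm)\mapsto(\tpsi_\pm(\Lambda_\pm)b_\pm)$ has norm at most
\begin{equation}
\label{contract}
\max\{1/\vartheta,\ 1-\alpha_-(1-\vartheta q)\}<1 .
\end{equation}
Only $\|\tpsi_-(\Lambda_-)\|\leq1$ has been used for the interior. Thus Eq.~(\ref{renewal}a) has a unique solution in $L^2\times L^2$, and rounds do not accumulate in finite time. The boundary values $u_\pm=\trho(\y^\pm,s)$ belong to $H^1$ because $z\tPsi(z)\leq1$.

\subsection{Boundary conditions at the interface}

Define the permeability operators $K_\pm(s)=Dk_\pm(\Lambda_\pm(s))$, which are bounded from $H^1$ to $L^2$. Eqs.~(\ref{k}) and (\ref{renewal}) imply
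\begin{equation}
\label{hK}
h_\pm=K_\pm u_\pm,\qquad (D\Lambda_\pm+K_\pm)u_\pm=j_\pm+b_\pm .
\end{equation}
Taking the normal derivative of Eq.~(\ref{renewal}b), we find $\pm D\partial_{\n}\trho(\y^\pm)=j_\pm-D\Lambda_\pm u_\pm=h_\pm-b_\pm$. Since $h_\pm-b_\pm=\pm(\alpha_+h_+-\alpha_-h_-)$, it follows that
\begin{subequations}
\label{BVP}
\begin{align}
D\nabla^2\trho-s\trho&=-g\quad\mbox{in }\Omega_+\cup\Omega_-,\\
D\partial_{\n}\trho(\y^\pm,s)&=\alpha_+K_+(s)u_+-\alpha_-K_-(s)u_-\quad\mbox{on }\dM .
\end{align}
\end{subequations}
Conversely, take a weak solution of Eqs.~(\ref{BVP}) that is bounded at infinity and has boundary values $u_\pm\in H^1$, and set $h_\pm=K_\pm u_\pm$. Reversing the steps gives Eqs.~(\ref{hK}) and (\ref{renewal}). Hence, {\em for every $s>0$ the transformed density is the unique such solution of Eqs.~(\ref{BVP}).} For a sphere with radial $g$ and $\alpha_\pm=1/2$, only $\mu_0^\pm(s)$ enter, and we recover the scalar condition of Ref.~\cite{Bressloff23}.

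The operators in Eq.~(\ref{BVP}b) are determined by the process. Indeed, $(j_+,j_-)\mapsto(u_+,u_-)$ is an isomorphism from $L^2\times L^2$ onto $H^1\times H^1$, with inverse given by Eq.~(\ref{hK}). The fluxes $j_\pm$ span a dense subspace as $g$ varies, because $E_\pm$ are injective. Any bounded linear formula for the flux in terms of $u_\pm$ that is valid for all $g$ must therefore agree with Eq.~(\ref{BVP}b).

\section{Analysis of the permeability operators}

For an exponential threshold, $K(s)$ is the constant $D/\bar\ell$. In this section we determine what happens for all other thresholds. The memory kernels $\kappa_\pm(t)$ are the inverse Laplace transforms of $K_\pm(s)$, and their norms are taken from $H^1$ to $L^2$. We call a kernel heavy-tailed if $\int_1^\infty\e^{ct}\|\kappa(t)\|dt=\infty$ for every $c>0$.

\subsection{Memory and locality}

We first show that {\em if $K(s)$ is independent of $s>0$, or if it is local for a single value of $s>0$, then the threshold on that side is exponential.} Here local means that the support of $Kf$ is contained in that of $f$ for all smooth $f$.

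Suppose that $K(s)=K(s')$. The positive functions $v_0(s)$ and $v_0(s')$ are then non-orthogonal eigenfunctions of one symmetric operator, so $k(\mu_0(s))=k(\mu_0(s'))$. Since $\mu_0$ is continuous and strictly increasing, independence of $s$ makes $k$ constant on an interval, and hence everywhere.

Suppose instead that $K(s)$ is local. It preserves $C^\infty(\dM)$, because $k$ grows at most linearly and $\Lambda$ is elliptic. Peetre's theorem states that a local linear operator on smooth functions is a differential operator \cite{Peetre60}. Since $k(z)=o(z)$, the operator $K$ is compact from $H^1$ to $L^2$, so its order is zero and it is multiplication by a function. Applying it to $v_0>0$ shows that this function is constant. All the values $k(\mu_n)$ are therefore equal, and Eq.~(\ref{muntz}) completes the argument.

In particular, the scalar kernels found for a sphere are a feature of radial data. Even on a sphere, the flux at one point depends on the density at other points.

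\subsection{Continuation to complex $s$}

Write $\re\Lambda\geq a$ if $\re\langle f,\Lambda f\rangle\geq a\|f\|^2$ for all $f\in H^1$. In that case $\|\e^{-\ell\Lambda}\|\leq\e^{-a\ell}$, so for $a>0$ the operator $\tpsi(\Lambda)=\E[\e^{-\widehat\ell\Lambda}]$ has norm at most $\tpsi(a)<1$. The formula
\begin{equation}
\label{Kc}
K(s)=D\tpsi(\Lambda(s))[1-\tpsi(\Lambda(s))]^{-1}\Lambda(s)
\end{equation}
thus continues $K$ analytically wherever $\re\Lambda(s)$ has a positive lower bound. By Eq.~(\ref{green}a), this includes $\re s>0$. We extend this region in three steps.

{\em Values of $s$ away from the origin.} Fix $\delta>0$ and let $|s|\geq\delta$ and $u=E(s)f$. Set $\chi=\min\{1,\mbox{dist}(\x,\dM)/\epsilon\}$, where $\epsilon=\epsilon_0\sqrt{\delta/|s|}$ and $\epsilon_0$ is small enough for normal coordinates to exist up to the distance $2\epsilon_0$. Multiplying $D\nabla^2u=su$ by $\chi^2\bar u$, and separately integrating along normals, gives
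\[
|s|\|\chi u\|_\Omega^2\leq D\|\nabla u\|_\Omega^2+\frac{2D}{\epsilon}\|\chi u\|_\Omega\|\nabla u\|_\Omega,\qquad
\|u\|_\Omega^2\leq C\big(\|\chi u\|_\Omega^2+\epsilon^2\|\nabla u\|_\Omega^2\big).
\]
Together these imply $|s|\|u\|_\Omega^2\leq C_\delta\|\nabla u\|_\Omega^2$. If $|\arg s|\leq\pi/2+\theta$ with $\theta=\theta(\delta)$ small, Eq.~(\ref{green}a) and the trace inequality then give
\[
\re\langle f,\Lambda(s)f\rangle\geq\tfrac12\|\nabla u\|_\Omega^2\geq a\|f\|^2,\qquad a=a(\delta)>0 .
\]
Hence $K_\pm(s)$ are analytic and $O(|s|)$ in this truncated sector. It follows that $\kappa_\pm$ are distributions supported in $t\geq0$. They are smooth for $t>0$, where the Bromwich contour can be bent into the sector.

{\em Small $s$ for $d\geq3$.} Let $\Phi_s(\x)$ be the decaying fundamental solution of $s/D-\nabla^2$, and let $S(s)$ be the single-layer operator on $\dM$ with kernel $\Phi_s(\y-\y')$. The jump relation for its normal derivative is \cite{Taylor,McLean}
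\begin{equation}
\label{SL}
\Lambda_+(s)+\Lambda_-(s)=S(s)^{-1},
\end{equation}
and $S(0)$ is an isomorphism from $H^p$ to $H^{p+1}$. The series for the Bessel functions give
\[
S(s)=A(s)+\omega(s)B(s),\qquad
\omega(s)=\begin{cases}s^{d/2-1},&d\mbox{ odd},\\ s^{d/2-1}\log s,&d\mbox{ even},\end{cases}
\]
where $A$ and $B$ are entire in $s$ and $B$ has a smooth kernel. The kernel of $A(s)-A(0)$ has second derivatives of size $O(|s||\y-\y'|^{2-d})$, which are integrable over $\dM$. Both $B(s)$ and $A(s)-A(0)$ are therefore bounded from $H^{-1}$ to $H^1$. Expanding Eq.~(\ref{SL}) in a Neumann series shows that $\Lambda_+(s)-\Lambda_+(0)$ is a bounded operator on $L^2$. It is an analytic function of the pair $(s,\omega)$ near $(0,0)$ and vanishes there.

Here $\Lambda_+(0)$ is the D-to-N operator for decaying harmonic functions, which is strictly positive. Thus $\re\Lambda_+(s)\geq\mu_0^+(0)/2$ for small $s$ with $|\arg s|\leq\pi$. We introduce
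\begin{equation}
\label{sigma}
\sigma=S(0)^{-1}1=\Lambda_+(0)1>0,
\end{equation}
which is the equilibrium charge density of the conductor $\calM$ held at unit potential.

{\em Small $s$ for $d=2$.} Now let $\sigma$ be the equilibrium density normalized by $\langle1,\sigma\rangle=1$, and let $R_c$ be the logarithmic capacity. The operator $S_*$ with kernel $(2\pi)^{-1}\log(\e^{2\pi}R_c/|\y-\y'|)$ is an isomorphism from $H^p$ to $H^{p+1}$, and $S_*\sigma=1$ \cite{McLean}. The expansion of the Bessel function $K_0$ gives, from $H^{-1}$ to $H^1$,
\[
S(s)=S_*+[\beta(s)-1]\,1\otimes1+O(|s\log s|),\qquad \beta(s)=\frac{1}{4\pi}\log\frac{s_0}{s},\qquad s_0=\frac{4D\e^{-2\gamma_e}}{R_c^2},
\]
where $\gamma_e$ is Euler's constant. The first two terms have the uniformly bounded inverse $S_*^{-1}-(1-1/\beta)\sigma\otimes\sigma$. Hence, on $L^2$,
\begin{equation}
\label{2D}
\Lambda_+(s)=\Lambda_+(0)+\frac{\sigma\otimes\sigma}{\beta(s)}+O(|s\log s|).
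\end{equation}
The operator $\Lambda_+(0)=S_*^{-1}-\sigma\otimes\sigma-\Lambda_-(0)$ is the D-to-N operator for bounded harmonic functions. It is nonnegative and its null space consists of the constants, so $\Lambda_+(0)+\sigma\otimes\sigma$ is strictly positive. Since $\re(1/\beta)\sim4\pi/|\log|s||$, we obtain $\re\Lambda_+(s)\geq c/|\log|s||$ for small $s$ with $|\arg s|\leq\pi$.

In every dimension, then, $K_+$ is analytic in a small disk slit along the negative axis, and it has limits at the points $s=-r\pm i0$ of the slit. This requires no assumption on the threshold. Low-frequency expansions of the individual eigenvalues of $\Lambda_+$ were obtained earlier in Refs.~\cite{Christiansen23,Grebenkov24s}.

\subsection{Heavy tails and asymmetry}

We now establish three statements.
\begin{itemize}
\item[(a)] {\em The exterior kernel $\kappa_+$ is heavy-tailed if and only if $\widehat\ell_+$ is not exponential.}
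\item[(b)] {\em If $K_+(s)=cK_-(s)$ for a constant $c$ and all $s>0$, then both thresholds are exponential.}
\item[(c)] {\em The interior kernel $\kappa_-$ is heavy-tailed if and only if $\E[\e^{c\widehat\ell_-}]=\infty$ for all $c>0$.}
\end{itemize}
Statement (b) says that no choice of nonexponential thresholds, equal or not, makes the flux depend only on the jump $u_+-u_-$.

Suppose that $\widehat\ell_+$ is not exponential. By Eq.~(\ref{muntz}), there are infinitely many positive eigenvalues $\mu_n$ of $\Lambda_+(0)$ with $k_+'(\mu_n)\neq0$. Fix one of them. Since $\Lambda_+(-r-i0)-\Lambda_+(0)\to0$ in norm as $r\to0$, there is an eigenpair $(\mu,v)$ of $\Lambda_+(-r-i0)$ with $\mu\to\mu_n$ \cite{Kato}.

The eigenvalue $\mu$ cannot be real. To see this, let $V$ be the single-layer potential with density $S(-r-i0)^{-1}v$. It is an outgoing solution of the Helmholtz equation in $\Omega_+$, with $V=v$ and $-\partial_{\n}V=\mu v$ on $\dM$. Rellich's theorem states that an outgoing solution in a connected exterior domain vanishes if $\im\int_{\dM}\bar V\partial_{\n}V=0$ \cite{McLean}. A real $\mu$ would therefore force $v=0$.

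Because $k_+$ is real on the positive axis, $\im k_+(\mu)=[k_+'(\mu_n)+o(1)]\im\mu$, which is nonzero for small $r$. Eq.~(\ref{Kc}) then gives
\begin{equation}
\label{nonreal}
K_+(-r-i0)v=\zeta v,\qquad \zeta=Dk_+(\mu)\notin\R .
\end{equation}
Two different choices of $\mu_n$ give two linearly independent functions $v$ with this property.

If $\kappa_+$ were not heavy-tailed, $K_+$ would be analytic in a full disk around $s=0$. For fixed $v$, the function $\langle v,K_+(s)v\rangle$ is real for $s>0$, so it would also be real at $s=-r$. This contradicts Eq.~(\ref{nonreal}) and proves (a).

For (b), let $\Pi_0(s)$ be the spectral projection of $\Lambda_-(s)$ onto its simple lowest eigenvalue $\mu_0^-(s)$. It has rank one and is analytic near $s=0$. In fixed units of length, $\Lambda_-(0)+\Pi_0(0)$ is strictly positive, so
\[
N(s)=Dk_-\big(\Lambda_-(s)+\Pi_0(s)\big)[1-\Pi_0(s)]
\]
is analytic near $s=0$ by Eq.~(\ref{Kc}). It is symmetric for real $s$ of either sign. If $K_+=cK_-$, then $c>0$ and $[1-\Pi_0]K_+=cN$ for small $s>0$. By continuation, this identity also holds at $s=-r-i0$. Applying it to Eq.~(\ref{nonreal}) gives $cN[1-\Pi_0]v=\zeta[1-\Pi_0]v$. A symmetric operator has no nonreal eigenvalue, so $v$ lies in the range of $\Pi_0$. This is impossible for two independent functions $v$. Hence $\widehat\ell_+$ is exponential. It follows that $K_-$ is independent of $s$, and $\widehat\ell_-$ is exponential by Sec.~III\,A.

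For (c), we use the identity $(1+z)\tPsi=1-\tpsi+\tPsi$ to write
\begin{equation}
\label{Kalt}
K=D\tpsi(\Lambda)\big[1-\tpsi(\Lambda)+\tPsi(\Lambda)\big]^{-1}(1+\Lambda).
\end{equation}
If $\bar\ell<\infty$, then $(1+z)\tPsi(z)$ is bounded away from zero on $[0,\infty)$, so the inverse exists at $s=0$. If $\E[\e^{c\widehat\ell_-}]<\infty$, every factor is analytic in a disk around $s=0$ where $\re\Lambda_-(s)\geq-c/2$. The inversion contour can then be moved into $\re s<0$, and $\kappa_-$ decays exponentially.

Conversely, suppose that $K_-$ is analytic at $s=0$. Then so is
\[
Dk_-(\mu_0^-(s))=\frac{\langle1,K_-(s)\Pi_0(s)1\rangle}{\langle1,\Pi_0(s)1\rangle}.
\]
Since $\mu_0^-(s)=s|\calM|/(D|\dM|)+O(s^2)$, the function $k_-$ is analytic at zero. Thus $\tpsi_-=k_-/(z+k_-)$ is meromorphic at zero and bounded for $z>0$, so it is analytic there. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite{Widder}. Hence $\widehat\ell_-$ has an exponential moment.

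\subsection{Large-time asymptotics of the exterior kernel}

In this subsection $k=k_+$, the pairs $(\mu_n,v_n)$ belong to $\Lambda_+(0)$, and $\sigma_n=\langle v_n,\sigma\rangle$. For $d=2$ we assume that $\widehat\ell_+$ has finite variance. We write $F[a,b]=(F(a)-F(b))/(a-b)$, with $F[a,a]=F'(a)$. We will show that {\em as $t\to\infty$,}
\begin{equation}
\label{tail}
\kappa_+(t)=-W(t)[\A+o(1)],\qquad
\langle v_m,\A v_n\rangle=k[\mu_m,\mu_n]\sigma_m\sigma_n,\qquad
W(t)=\begin{cases}\dfrac{4\pi D}{t\log^2t},&d=2,\\[3mm] \dfrac{D^2}{(4\pi Dt)^{d/2}},&d\geq3 .\end{cases}
\end{equation}

Eqs.~(\ref{Kc}) and (\ref{Kalt}) show that $K_+$ is bounded in the slit disk. We deform the inversion contour onto the two sides of the slit $(-\delta,0)$, two arcs of $|s|=\delta$, and the rays $\arg s=\pm(\pi/2+\theta)$. The arcs and rays give exponentially small terms, so
\begin{equation}
\label{hankel}
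\kappa_+(t)=-\frac{1}{2\pi i}\int_0^\delta\e^{-rt}[K_+(-r+i0)-K_+(-r-i0)]dr+O(\e^{-ct}).
\end{equation}

Set $L^\pm=\Lambda_+(-r\pm i0)$. We claim that, in norm on $L^2$,
\begin{equation}
\label{jump}
L^+-L^-=2\pi i\,w(r)[\sigma\otimes\sigma+o(1)],\qquad
w(r)=\begin{cases}\dfrac{4\pi}{\log^2(s_0/r)},&d=2,\\[3mm]\dfrac{Dr^{d/2-1}}{(4\pi D)^{d/2}\Gamma(d/2)},&d\geq3.\end{cases}
\end{equation}
For $d=2$ this follows from Eq.~(\ref{2D}). For $d\geq3$, the Fourier representation of $\Phi_s$ gives
\[
\Phi_{-r+i0}(\x)-\Phi_{-r-i0}(\x)=-2\pi iD\int\frac{d\xi}{(2\pi)^d}\,\e^{i\xi\cdot\x}\delta(D|\xi|^2-r)=-2\pi i\,w(r)[1+O(r)],
\]
where the error is $O(r)$ together with its derivatives on bounded sets. The operator $\Lambda_-$ has no jump. Writing $S_\pm=S(-r\pm i0)$, we thus have $L^+-L^-=-S_+^{-1}(S_+-S_-)S_-^{-1}$, and Eq.~(\ref{jump}) follows from Eq.~(\ref{sigma}).

Next we use Duhamel's formula,
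\[
\e^{-\ell L^+}-\e^{-\ell L^-}=-\int_0^\ell\e^{-aL^+}(L^+-L^-)\e^{-(\ell-a)L^-}da .
\]
Together with Eq.~(\ref{jump}), it shows that the function $F(z)=\e^{-\ell z}$ has the following property. As $r\to0$, the operators $F(L^\pm)$ converge in norm to $F(\Lambda_+(0))$, and
\begin{equation}
\label{DK}
\frac{F(L^+)-F(L^-)}{2\pi i\,w(r)}\ \mbox{ converges in norm to the operator with matrix }\ F[\mu_m,\mu_n]\sigma_m\sigma_n .
\end{equation}
This is a version of the Daleckii--Krein formula for the derivative of an operator function. The quotient is bounded by $C\ell\e^{-\ell\mu_0/2}$. By dominated convergence, the property passes to $F=\tpsi$ and $F=\tPsi$. For $d=2$, where $\mu_0=0$, this step uses $\int\ell\Psi(\ell)d\ell<\infty$.

The property is preserved by sums, products and bounded inverses, by the Leibniz rule for divided differences. It also holds for $F=1+z$, with norms taken from $H^1$ to $L^2$. Eq.~(\ref{Kalt}) therefore gives Eq.~(\ref{DK}) for $F=k$. Substituting into Eq.~(\ref{hankel}) and using $D\int_0^\delta\e^{-rt}w(r)dr\sim W(t)$, we obtain Eq.~(\ref{tail}).

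Since $\sigma_0>0$, the amplitude $\A$ is nonzero whenever $k'(\mu_0)\neq0$. By Eq.~(\ref{hazard}), this includes every monotone nonconstant hazard rate. In the plane, $v_0$ is constant and $k'(0)=(\operatorname{Var}\widehat\ell_+/\bar\ell_+^{\,2}-1)/2$, so that
\begin{equation}
\lim_{t\to\infty}\,t\log^2t\,\langle1,\kappa_+(t)1\rangle=2\pi D\left(1-\frac{\operatorname{Var}\widehat\ell_+}{\bar\ell_+^{\,2}}\right).
\end{equation}
This limit does not depend on the shape or size of the interface.

For $d\geq3$, the decay is a power law up to logarithms even if $\A=0$. Indeed, $K_+$ is analytic in the pair $(s,\omega)$. Its jump across the slit is thus a convergent series of terms $r^{a-1}(\log r)^b$, with finitely many terms below each order. If $\widehat\ell_+$ is not exponential, the series does not vanish identically, by statement (a) and Eq.~(\ref{hankel}). Its leading term gives
\begin{equation}
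\kappa_+(t)=t^{-a}(\log t)^b[{\mathbb B}+o(1)],\qquad {\mathbb B}\neq0,
\end{equation}
for some $a\geq d/2$ and some integer $b\geq0$, with $b=0$ when $d$ is odd.

As an example, take the gamma distribution $\tpsi=\gamma^2/(\gamma+z)^2$, for which $k=\gamma^2/(2\gamma+z)$. On a circle of radius $R$, the radial component of Eq.~(\ref{tail}) is $D/(2Rt\log^2t)$, in agreement with Ref.~\cite{Bressloff23}. On a sphere in $d=3$ it is $\sqrt{D/4\pi}\,(2+1/\gamma R)^{-2}t^{-3/2}$. The dependence on $R$ comes from the second term in $\mu_0^+(s)=\sqrt{s/D}+1/R$, which is missing from the arXiv version of Ref.~\cite{Bressloff23}.

\section{Steady state in a uniform bath}

We now take $d\geq3$, $\bar\ell_-<\infty$ and $g\equiv1$. The exterior threshold is arbitrary. Throughout this section, operators written without an argument are evaluated at $s=0$.

\subsection{Convergence to the steady state}

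The bound (\ref{contract}) remains valid at $s=0$, since $\mu_0^+(0)>0$. Moreover, $\tpsi_\pm(\Lambda_\pm(s))$ and $\tPsi_\pm(\Lambda_\pm(s))$ converge in norm as $s\downarrow0$. Let $u_\pm$ be given by Eqs.~(\ref{renewal}) at $s=0$ with $j_+=D\sigma$ and $j_-=0$. We will show that {\em for every $\varphi\in C_c(\R^d)$, the integral $\int\varphi\rho(\x,t)d\x$ converges as $t\to\infty$ to $\int\varphi\rho_\infty d\x$, where}
\begin{equation}
\label{steady}
\rho_\infty=1-E_+(1-u_+)\ \mbox{ in }\Omega_+,\qquad \rho_\infty=E_-u_-\ \mbox{ in }\Omega_- .
\end{equation}

We may assume that $\varphi\geq0$. Let $Q(\x,t)$ be the probability that a BM started at $\x\in\Omega_+$ has not reached $\dM$ by time $t$. By the symmetry of the Dirichlet heat kernel, $Q$ is also the density of exterior particles that have not yet reached it. Their arrival flux is $I(\y,t)=D\partial_{\n}Q(\y,t)$, whose Laplace transform is $D\Lambda_+(s)1/s$. The function $Q$ vanishes on $\dM$ and decreases in $t$ to $1-E_+1$. Hence $I$ is nonincreasing in $t$, bounded for $t\geq1$, and tends to $D\sigma$.

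Let $F(\y,t)=\E_{\y^+}[\varphi(\X_t)]$ for the full process started with a new exterior round at $\y$. A particle has zero local time at its first arrival, so
\begin{equation}
\label{split}
\int\varphi\rho\,d\x=\int_{\Omega_+}\varphi Q(\x,t)d\x+\int_0^t\!\int_{\dM}I(\y,\tau)F(\y,t-\tau)\,d\y\,d\tau+\int_\calM\E_\x[\varphi(\X_t)]d\x .
\end{equation}
Now let $s\downarrow0$ in Eqs.~(\ref{renewal}) and use monotone convergence. This has two consequences. First, $\int_0^\infty\!\int_{\dM}D\sigma F\,d\y\,dt$ is finite and equals $\sum_\pm\int_{\Omega_\pm}\varphi E_\pm u_\pm d\x$. Second, the expected number of rounds is finite for almost every starting point in $\calM$ or on $\dM$.

In the last round the local time stays below a finite threshold. By Eq.~(\ref{SDE}), the path then remains within a bounded distance of a free BM, so $|\X_t|\to\infty$ almost surely. It follows that $F(\y,t)\to0$ for almost every $\y$. By bounded convergence, the last term of Eq.~(\ref{split}) tends to zero, as does the part $\tau\leq1$ of the middle term. In the remaining part we change variables to $t'=t-\tau$. Dominated convergence gives the limit $\int_0^\infty\!\int_{\dM}D\sigma F\,d\y\,dt'$, which proves Eq.~(\ref{steady}).

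\subsection{Current through the interface}

The density $\rho_\infty$ is harmonic on each side and tends to one at infinity. The calculation of Sec.~II\,E applies unchanged, and shows that the inward flux $J=D\partial_{\n}\rho_\infty$ satisfies
\begin{equation}
\label{J}
J=D\Lambda_+(1-u_+)=D\Lambda_-u_-=\alpha_+K_+u_+-\alpha_-K_-u_- .
\end{equation}
Since $\Lambda_-1=0$, the total flux $\langle1,J\rangle$ is zero. A nonzero $J$ therefore describes a circulation through the membrane.

Let $\Pi$ be the orthogonal projection onto functions with zero mean. Eq.~(\ref{J}) gives $u_+=1-\Lambda_+^{-1}J/D$ and $\Pi u_-=\Lambda_-^{-1}J/D$. We substitute these into the last member of Eq.~(\ref{J}) and apply $\Pi$, which commutes with $K_-$. The result is
\begin{equation}
\label{Jsol}
\big[1+\alpha_+\Pi U_+(\Lambda_+)+\alpha_-U_-(\Lambda_-)\big]J=\alpha_+D\,\Pi\,k_+(\Lambda_+)1,\qquad
U_\pm(z)=\frac{\tpsi_\pm(z)}{1-\tpsi_\pm(z)} .
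\end{equation}
The functions $U_\pm$ are positive and decreasing. On functions with zero mean, the operator in brackets is thus self-adjoint and lies between $1$ and $C_*=1+\alpha_+U_+(\mu_0^+)+\alpha_-U_-(\mu_1^-)$.

Introduce the weights $c_n=\langle v_n^+,1\rangle^2/|\dM|$, which sum to one, and the variance
\[
\Sigma^2=\sum_nc_nk_+(\mu_n^+)^2-\Big(\sum_nc_nk_+(\mu_n^+)\Big)^2 .
\]
Then $\|\Pi k_+(\Lambda_+)1\|^2=|\dM|\Sigma^2$, and we obtain the two-sided bound
\begin{equation}
\label{bound}
\frac{\alpha_+D\Sigma}{C_*}\leq\left(\frac{1}{|\dM|}\int_{\dM}J^2d\y\right)^{1/2}\leq\alpha_+D\Sigma .
\end{equation}
In particular, $J\equiv0$ if and only if $k_+$ takes a single value on the set of eigenvalues $\mu_n^+$ with $c_n>0$. This criterion does not involve the interior threshold.

That set has only one element precisely when $1$ is an eigenfunction of $\Lambda_+$, that is, when the equilibrium charge density $\sigma$ is constant. Reichel proved that a smooth bounded domain in $\R^d$, $d\geq3$, with connected exterior and constant equilibrium charge density is a ball \cite{Reichel97}. Hence, if $\calM$ is not a ball, the set contains two numbers $a<b$. If $k_+$ is strictly monotone, then $k_+(a)\neq k_+(b)$ and $J\not\equiv0$.

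For a general threshold, consider the dilated domains $\lambda\calM$, $\lambda>0$. They have the same weights $c_n$ and the eigenvalues $\mu_n^+/\lambda$. The current can therefore vanish only at zeros of the analytic function $k_+(a/\lambda)-k_+(b/\lambda)$. If these zeros accumulate in $(0,\infty)$, then $k_+(z)=k_+(az/b)$ for all $z>0$. Iterating this relation gives $k_+(z)=k_+(0^+)$, so the threshold is exponential.

We have thus established the following alternative. {\em If $\calM$ is a ball or $\widehat\ell_+$ is exponential, there is no steady current. Otherwise, $\lambda\calM$ carries a nonzero current for all $\lambda$ outside a discrete subset of $(0,\infty)$. This subset is empty when $k_+$ is strictly monotone, and in particular when the hazard rate is monotone.}

The current persists because the bath is not in equilibrium with respect to the local time. Particles arrive from infinity with $\ell=0$, whereas those that escape carry away the local time that they have accumulated. The arrival flux $D\sigma$ is uneven on a nonspherical surface, and a nonconstant hazard rate converts this into an uneven crossing rate.

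\subsection{Spherical and nearly spherical interfaces}

For a ball of radius $R$, Eq.~(\ref{J}) with $J=0$ gives $\rho_\infty=1$ outside and
\begin{equation}
\rho_\infty=\frac{\alpha_+}{\alpha_-}\,\bar\ell_-\,k_+\!\left(\frac{d-2}{R}\right)\quad\mbox{inside}.
\end{equation}
Thus a membrane with two identical sides can maintain a concentration difference. For the gamma distribution of Sec.~III\,D, the interior concentration is $[1+(d-2)/2\gamma R]^{-1}$.

Finally, consider the surface $|\x|=R(1+\epsilon Y_p)$, where $Y_p$ is a spherical harmonic of degree $p\geq1$. On the unperturbed sphere, $Y_p$ is an eigenfunction of $\Lambda_+$ and $\Lambda_-$, with eigenvalues $z_p=(p+d-2)/R$ and $p/R$. To first order in $\epsilon$, the equilibrium potential is $(R/|\x|)^{d-2}+\epsilon(d-2)(R/|\x|)^{p+d-2}Y_p$. It follows that $\sigma=z_0[1+\epsilon(p-1)Y_p]+O(\epsilon^2)$, with $z_0=(d-2)/R$. We insert this into the exact identity $k_+(\Lambda_+)1=k_+(z_0)+k_+[z_0,\Lambda_+](\sigma-z_0)$. Eq.~(\ref{Jsol}) then gives, to leading order,
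\begin{equation}
J\simeq\epsilon\,\alpha_+D(d-2)\,\frac{p-1}{p}\,\frac{k_+(z_p)-k_+(z_0)}{1+\alpha_+U_+(z_p)+\alpha_-U_-(p/R)}\,Y_p .
\end{equation}
This vanishes for $p=1$, which is a translation. For $p\geq2$ and an increasing hazard rate, particles leave through the protrusions and enter through the depressions. A decreasing hazard rate reverses the circulation.

\section{Conclusion}

We have extended the encounter-based theory of snapping out BM from radial diffusion through a sphere to arbitrary smooth closed interfaces and initial densities. The renewal equation is equivalent to a boundary value problem whose permeabilities are functions of the two D-to-N operators. Memory, nonlocality, asymmetry and a heavy exterior tail all appear as soon as the exterior threshold is not exponential. The amplitude of the tail is fixed by the equilibrium charge density and the exterior D-to-N spectrum. The same quantities control a steady current in $d\geq3$, which for a nonconstant monotone hazard rate is absent only for the sphere.

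Several questions remain. We assumed a smooth connected interface and equal diffusivities on its two sides. In the plane, heavy tails were proved for all nonexponential exterior thresholds, but the explicit asymptotics require a finite variance. We have also not decided whether the exceptional sizes in Sec.~IV\,B actually occur when $k_+$ is not monotone. Finally, it would be interesting to treat a collection of membranes, where each one would alter the distribution of local times carried by the particles that reach its neighbors.

\end{document}
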